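\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Kun}{K^{\mathrm{un}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\tj}{\tilde{\jmath}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\red}{red}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the local symplectic criteria of Freitas and Kraus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, Weil pairing, symplectic criteria, supersingular reduction}
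\subjclass[2020]{Primary 11G07, Secondary 11G05}

\begin{abstract}
Let $\ell$ and $p\geq 3$ be distinct primes, and let $E$, $E'$ be elliptic curves over $\Q_\ell$ whose $p$-torsion modules are isomorphic. A theorem of Freitas and Kraus, completed in their work with S\'anchez-Rodr\'iguez, says when all isomorphisms $E[p]\to E'[p]$ have the same symplectic type, and computes that type. We give a short proof of the whole theorem, with no machine computation.

In all the difficult cases, the Skolem--Noether theorem provides an equivariant isogeny between the special fibres of the two curves. Its degree gives the symplectic type for every~$p$ at once. This degree has at most two prime factors, and we read the parity of their exponents from the discriminant and from the points of order $2$ and $3$.
\end{abstract}

\maketitle

\part{The problem and the results}

\section{Introduction}

Let $p\geq 3$ be a prime, and let $\phi:E[p]\to E'[p]$ be an isomorphism between the $p$-torsion groups of two elliptic curves. It raises the Weil pairing to a power $d(\phi)\in\F_p^\times$:
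\[
\langle \phi P,\phi Q\rangle=\langle P,Q\rangle^{d(\phi)}.
\]
The \emph{type} of $\phi$ is the Legendre symbol $(d(\phi)/p)$. One calls $\phi$ \emph{symplectic} if its type is $1$, and \emph{anti-symplectic} otherwise. For curves over $\Q_\ell$, one says that \emph{a symplectic criterion exists} if all Galois isomorphisms $E[p]\to E'[p]$ have the same type.

\medskip
\noindent\textbf{Problem.} For $\ell\neq p$, decide when a symplectic criterion exists, and find the type when it does.
\medskip

A Galois isomorphism over $\Q$ is also one over $\Q_\ell$. So the answer determines the type of a congruence between curves over $\Q$ whenever a single prime $\ell\ne p$ is able to do so.

The first criterion, for multiplicative reduction, is due to Kraus and Oesterl\'e \cite{KO}. Some cases of potentially good reduction were treated in \cite{HK,F,FNS}. The general solution is the main theorem of Freitas and Kraus \cite{FK}. As printed, that theorem misses one case, namely Tate curves with unramified $p$-torsion (line~2 of Table~\ref{tab} below). This was observed and repaired by Freitas, Kraus and S\'anchez-Rodr\'iguez \cite[Theorem~1.4]{FKS}, and it is the corrected statement that we prove. Freitas and Mocanu \cite{FM} have weakened the hypotheses of several criteria. Both of these later papers rely on \cite{FK} for the criteria in the case of additive, potentially good reduction.

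The proof in \cite{FK} treats each inertia group separately. In the wild cases it uses a classification of inertial types and explicit fields of good reduction. For inertia of order $8$ and $12$ it also needs sixteen tables of coordinate changes and a computer comparison of representative curves. We use none of these, and we do not assume any earlier criterion. Besides standard facts on elliptic curves and local fields, our proof of Theorem~\ref{main} quotes only a theorem of Centeleghe, which serves (as in \cite{FK}) to express the condition for good reduction through class polynomials.

\section{The list of criteria}

\subsection{Notation}
Put $K=\Q_\ell$, with $\ell\neq p$. Let $v$ be the valuation of $\Kbar$ with $v(\ell)=1$, let $\fm$ be its maximal ideal, and let $\Kun$ be the maximal unramified extension. For $x\in K^\times$ put $\tilde x=x\ell^{-v(x)}$. We write $I\subset W\subset G$ for the inertia, Weil and Galois groups of $K$, and $\tau\in W$ for an arithmetic Frobenius element. Fix a primitive $p$-th root of unity $\zeta$. We normalise the Weil pairing so that $\langle \zeta,q_E^{1/p}\rangle=\zeta$ on every Tate curve $\Kbar^\times/q_E^\Z$; see \cite[Remark~2.10]{FY}. For a statement $S$, the symbol $[S]$ is $1$ if $S$ holds and $0$ if not.

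For $E/K$, let $c_4,c_6,\Delta,j$ be the invariants of a minimal equation. If $E$ has potentially good reduction, its \emph{inertial field} is $\Kun(E[p])$, and $e$ is the degree of this field over $\Kun$. Objects attached to $E'$ carry a prime.

If $E$ has good reduction, let $a_\ell$ be its trace of Frobenius and $\Delta_\ell=a_\ell^2-4\ell$. Let $\beta_\ell$ be the largest integer $h$ such that $h^2\mid\Delta_\ell$ and $\mathcal P_{\Delta_\ell/h^2}(j)\equiv0 \pmod \ell$. Here $\mathcal P_d$ is the product of the Hilbert class polynomials of the orders containing the quadratic order of discriminant $d$, and $\mathcal P_d=1$ if $d\equiv 2,3\pmod 4$.

If $e=8$, we shall see that $v(j)\in\{3,6,9\}$. We put $\kappa=1$, $c_4$, $-1$ in these three cases respectively.

\subsection{Statements}
Twisting $E$ and $E'$ by the same $\delta\in K^\times$ multiplies both Galois actions by the same character. It changes neither the set of Galois isomorphisms nor their types.

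\begin{proposition}\label{twist}
If $v(j)<0$, the twist of $E$ by $-c_6$ has split multiplicative reduction. If $e\in\{2,6\}$, twisting by the following element replaces $e$ by $e/2$:
\[
\ell\ \text{ if }\ell\neq2;\qquad -c_6\ \text{ if }\ell=2,\ v(j)<6;\qquad 2c_6\ \text{ if }\ell=2,\ v(j)\geq6 .
\]
\end{proposition}

Two curves with potentially good reduction and isomorphic $p$-torsion have the same inertial field. Hence, after twisting and possibly exchanging the curves, we may assume that the pair $(E,E')$ is \emph{reduced}. This means that either $E$ has split multiplicative reduction, or both curves have potentially good reduction and $e\notin\{2,6\}$.

\begin{table}[htb]
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|r|l|l|l|c|}\hline
 & \textsc{Reduction} & \textsc{Condition} & \textsc{Invariant} $n=n(E)$ & \textsc{Proof}\\ \hline
1 & multiplicative & $p\nmid v(\Delta)$ & $v(\Delta)$ & \S\ref{S:unip}\\
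2 & split multiplicative & $p\mid v(\Delta)$, $p\mid \ell-1$, $\tj\notin\F_\ell^{\times p}$ & $\zeta^n\equiv\tj^{\,(1-\ell)/p} \bmod \ell$ & \S\ref{S:unip}\\
3 & good & $p\mid\Delta_\ell$, $p\nmid\beta_\ell$ & $\zeta^n=\langle\tau P,P\rangle$ & \S\ref{S:unip}\\
4 & $e=3$, $p=3$ & none & $v(\Delta)$ & \S\ref{S:unip}\\ \hline
5 & $e=3$, $p\ne3$, $\ell\neq3$ & $\ell\equiv2\bmod 3$ & $\ell^{[v(\Delta)\equiv2\bmod 3]}\,3^{[E(K)[3]\neq0]}$ & \S\ref{S:tame}\\
6 & $e=4$, $\ell\neq2$ & $\ell\equiv3\bmod 4$ & $\ell^{[v(\Delta)\equiv3\bmod 4]}\,2^{[(\tD/\ell)=1]}$ & \S\ref{S:tame}\\
7 & $e=12$, $\ell=3$ & none & $3^{[v(\Delta)\equiv3\bmod 4]}$ & \S\ref{S:tame}\\
8 & $e=24$, $\ell=2$ & none & $2^{[v(\Delta)\equiv2\bmod 3]}$ & \S\ref{S:tame}\\
9 & $e=3$, $\ell=3$ & $\tD\equiv2\bmod 3$ & $3^{[\tc_6\equiv2\bmod 3]}$ & \S\ref{S:w3}\\
10 & $e=8$, $\ell=2$ & none & $2^{[\tilde\kappa\equiv3\bmod 4]}$ & \S\ref{S:w8}\\
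11 & $e=4$, $\ell=2$ & $\tc_4\equiv5\tD\bmod 8$ & $2^{[\tc_6\equiv3\bmod 4]}$ & \S\ref{S:w4}\\ \hline
\end{tabular}
\medskip
\caption{The criteria. In line 3, $P\in E[p]$ is any non-zero point that is not an eigenvector of $\tau$. Only the class of $n$ in $\F_p^\times/\F_p^{\times2}$ matters.}
\label{tab}
\end{table}

\begin{theorem}[\cite{FK,FKS}]\label{main}
Let $(E,E')$ be a reduced pair over $\Q_\ell$ with $E[p]\simeq E'[p]$ as $G$-modules. A symplectic criterion exists if and only if $E$ satisfies a line of Table~\ref{tab}. In that case $E'$ also satisfies a line, and every $G$-isomorphism $E[p]\to E'[p]$ has type
\begin{equation}\label{type}
\left(\frac{n(E)\,n(E')}{p}\right).
\end{equation}
\end{theorem}

For non-abelian inertia, the criteria in \cite{FK} assume only that the inertial fields agree. We prove this in all of lines 5--11; for $e=3,4$, compare \cite{FM}.

\begin{theorem}\label{inertial}
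Let $E$, $E'$ have potentially good reduction and the same inertial field, and let $E$ satisfy one of lines 5--11. Put $H=W$ if $e\in\{3,4\}$ and $H=I$ otherwise. Then $E'$ satisfies the same line, the $H$-modules $E[p]$ and $E'[p]$ are isomorphic, and every $H$-isomorphism has type \eqref{type}.
\end{theorem}

The invariant of line 5 is made explicit by the next result.

\begin{proposition}\label{three}
Let $e=3$ and $\ell\neq3$. If $\ell\geq5$, then $E(K)[3]\neq0$ if and only if $-6\tc_6$ is a square in $K$. If $\ell=2$, then $v(j)=4$, $v(j)=8$ or $v(j)\geq13$, and $E(K)[3]\neq0$ if and only if, respectively,
\[
\tc_6\equiv5\tD,\qquad \tc_6\equiv\tc_4+2,\qquad \tc_6\equiv5\pmod 8 .
\]
\end{proposition}

Section~\ref{S:compare} recovers the original wording of each criterion from these statements.

\subsection{Strategy, and relation to earlier work}
In lines 1--4 the image of Galois contains an element of order $p$. The type is then detected by a pairing $\langle gP,P\rangle$, an idea present in \cite{KO} and \cite{FKS}, or by a cube root of $\Delta$.

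In lines 5--11 we let Galois act on the special fibre, following Serre and Tate \cite{ST}. The proofs in \cite{F,FNS,FK} also start there, and then compare matrices modulo $p$. We work instead in the endomorphism algebra of the special fibre, where the two actions are conjugate by an isogeny $f$ that does not depend on $p$. This is the main new step. It explains the fact, found in \cite[Theorem~4.6]{FNS} for $e=8$, that the type for one small prime controls the type for all $p$.

To compute $\deg f$ when $\ell=2$, we use the classical relation between $E[3]$ and $\Delta^{1/3}$; see \cite[\S5]{Serre} and \cite{FY}. The quantities $c_4-12\Delta^{1/3}$ that arise were used in \cite{Kraus,DD,FK} to study the field $K(E[3])$. We show that their cyclic order gives the type when $e=8$.

\part{Preliminaries}

\section{The existence of a criterion}

The following is \cite[Theorem~15]{FK}. We include the short proof.

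\begin{lemma}\label{exist}
Let $H\subset G$ be a subgroup such that $E[p]\simeq E'[p]$ as $H$-modules, and let $\Gamma$ be its image in $\Aut(E[p])$. All $H$-isomorphisms have the same type if and only if $\Gamma$ is non-abelian or has order divisible by $p$.
\end{lemma}

\begin{proof}
Let $R\subset\End(E[p])$ be the commutant of $\Gamma$. Since $d(\phi\psi)=d(\phi)\det\psi$, the question is whether $\det(R^\times)$ consists of squares. Recall that a non-scalar $2\times 2$ matrix $\gamma$ has commutant $\F_p[\gamma]$. So if $\Gamma$ is non-abelian, then $R=\F_p$. If $\Gamma$ contains an element $1+\nu$ of order $p$, then $\nu^2=0$, $R\subset\F_p[\nu]$ and $\det(a+b\nu)=a^2$. In the remaining case, either $\Gamma$ is scalar, or $\Gamma\subset\F_p[\gamma]$ for a non-scalar semisimple $\gamma$. Then $R$ contains $\F_p\times\F_p$ or $\F_{p^2}$, on which the determinant takes every value.
\end{proof}

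\section{The points of order three}\label{S:three}

In computations with coordinates we use the equation
\begin{equation}\label{model}
y^2=x^3-27c_4x-54c_6,
\end{equation}
and we put $z=x/3$. The four lines of $E[3]$ correspond, by $P\mapsto z_P$, to the roots of the division polynomial $z^4-6c_4z^2-8c_6z-3c_4^2$. Fix a primitive cube root of unity $\omega$ and a cube root $D$ of $1728\Delta=c_4^3-c_6^2$. Put
\[
A_i=c_4-\omega^iD\qquad(i\in\Z/3\Z).
\]
The elementary symmetric functions of the $A_i$ are $3c_4$, $3c_4^2$ and $c_6^2$. By Euler's solution of the quartic, the four roots are therefore
\begin{equation}\label{euler}
\alpha_0+\alpha_1+\alpha_2,\qquad\text{where }\alpha_i^2=A_i,\quad \alpha_0\alpha_1\alpha_2=c_6 .
\end{equation}
For each $i$ the roots split into two pairs with sums $\pm2\alpha_i$. We call this the \emph{$i$-th partition}. For a basis $(P,Q)$ of $E[3]$, put
\[
D(P,Q)=c_4-(z_P+z_Q)^2/4 .
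\]
This equals $\omega^iD$ if $\{z_P,z_Q\}$ is a pair of the $i$-th partition. Thus the three partitions correspond, Galois equivariantly, to the cube roots of $1728\Delta$. Any group isomorphism $\phi:E[3]\to E'[3]$ matches the partitions, and so induces a bijection $\phi_*$ from the cube roots of $1728\Delta$ to those of $1728\Delta'$.

\begin{lemma}\label{cube}
\begin{enumerate}
\item We have $\phi_*(\omega D)=\omega^{d(\phi)}\phi_*(D)$ for each cube root $D$.
\item If $\ell\neq3$ and $\phi$ commutes with $I$, then $v(\Delta')\equiv d(\phi)v(\Delta)\pmod 3$.
\item With $\xi=D(P,P+Q)/D(P,Q)$, we have $y_Py_Q=27(\xi-\xi^{-1})\,D(P,Q)\,(z_P-z_Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $\xi$ and $\langle P,Q\rangle$ are primitive cube roots of unity, and both are inverted by $Q\mapsto-Q$. Embed $\Kbar$ in $\C$. Up to the sign of $Q$, every triple $(E,P,Q)$ is isomorphic to $(\C/(\Z+\Z t),1/3,t/3)$ with $t$ in the upper half-plane. Both roots of unity are continuous in $t$, hence constant. So $\xi=\langle P,Q\rangle^{\pm1}$ with a universal sign. Passing to $(\phi P,\phi Q)$ therefore raises $\xi$ to the power $d(\phi)$, which is the claim.

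(2) Choose $g\in I$ with $g(\ell^{1/3})=\omega\ell^{1/3}$. Units of $K$ are cubes in $\Kun$, so $gD=\omega^{v(\Delta)}D$. The same holds for $E'$. Since $\phi_*$ commutes with $g$, the claim follows from (1).

(3) The four roots have sum zero, so
\[
(z_{P-Q}-z_{P+Q})(z_P-z_Q)=(z_P+z_{P-Q})^2-(z_P+z_{P+Q})^2=4(\xi-\xi^{-1})D(P,Q).
\]
Combine this with $x_{P-Q}-x_{P+Q}=4y_Py_Q/(x_P-x_Q)^2$, which comes from the addition law.
\end{proof}

\section{The morphism $\rho$}\label{S:rho}

We recall the action of Galois on the special fibre \cite{ST}. Let $E$ have potentially good reduction. Over $\Kbar$, a change of variables
\[
x=u^2X+r,\qquad y=u^3Y+u^2sX+t
\]
turns \eqref{model} into a \emph{good} equation $\mathcal E$, that is, an integral equation with unit discriminant. We have $v(u)\equiv v(\Delta)/12 \pmod\Z$. A change of variables between good equations is integral, with unit scaling factor \cite[VII.1.3]{S1}, so it can be reduced modulo $\fm$. In particular, the reduced curve $C/\overline\F_\ell$ and the map $\red:E(\Kbar)\to C(\overline\F_\ell)$ do not depend on the choices, up to isomorphism. The map $\red$ is surjective. On torsion of order prime to $\ell$, it is bijective and respects the Weil pairing.

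Let $g\in I\tau^i$ with $i\geq0$. If $P$ has coordinates $(X,Y)$ on $\mathcal E$, then $gP$ is the image of $(gX,gY)$ under a change of variables $g\mathcal E\to\mathcal E$ with scaling factor $g(u)/u$. Reducing, we get
\[
\red(gP)=\rho(g)\red(P),
\]
where $\rho(g)\in\End(C)$ is the $\ell^i$-power Frobenius followed by an isomorphism. So $\deg\rho(g)=\ell^i$. As $\red$ is surjective, $\rho$ is multiplicative, and it extends to a homomorphism
\[
\rho:W\to B^\times,\qquad B=\End(C)\otimes\Q .
\]

The group $\Phi=\rho(I)\subset\Aut(C)$ acts faithfully on $C[p]$ for every odd $p\neq\ell$, so it has order $e$. We use the following facts about $\Aut(C)$ \cite[III.10 and Appendix~A]{S1}. The only involution is $-1$. An automorphism of order $3$ forces $j(C)=0$, and one of order $4$ forces $j(C)=1728$. The automorphisms with scaling factor $1$ form an $\ell$-group. Finally, $\Phi$ is either cyclic of order $1,2,3,4,6$, or quaternion of order~$8$ (with $\ell=2$), or $\Z/3\Z\rtimes\Z/4\Z$ (with $\ell=3$), or $\SL_2(\F_3)$ (with $\ell=2$).

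For $x\in\Kbar^\times$, the map $g\mapsto g(x)/x \bmod\fm$ is a character of $I$, and
\begin{equation}\label{tamechar}
\text{this character is trivial}\iff v(x)\in\Z[1/\ell];
\end{equation}
see \cite[\S1]{Serre}. For $g\in I$, the scaling factor of $\rho(g)$ is $\lambda(g)=g(u)/u\bmod\fm$. Hence
\begin{equation}\label{ezero}
\text{the prime-to-$\ell$ part $e_0$ of $e$ is the order of $v(\Delta)/12$ in $\Q/\Z[1/\ell]$.}
\end{equation}

\section{Proof of Propositions \ref{twist} and \ref{three}}\label{S:twist}

When $\ell=2$, we write $x\approx y$ if $x/y$ is a square in $\Kun$. A unit of $\Kun$ congruent to $1$ modulo $2$ is a square if and only if it is congruent to $1$ modulo $4$.

The case $v(j)<0$ is part of Tate's theory \cite[V.5.3]{S2}. If $e\in\{2,6\}$, then $\Phi$ is the product of $\{\pm1\}$ and a group of odd order, and we must twist by the resulting character $I\to\{\pm1\}$. For odd $\ell$, the only character of $I$ of order $2$ is that of $\sqrt\ell$.

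\medskip
\noindent\textsc{The case $\ell=2$, $e=2$.}
The twist by some $\delta\in\Kun$ has a good equation over $\Kun$. In the usual notation for that equation,
\[
\delta c_6\approx-b_2^3+36b_2b_4-216b_6 .
\]
If $a_1$ is a unit, then $v(j)=0$ and the right side is $\equiv-a_1^6\pmod 4$, so $\delta\approx-c_6$. Otherwise $a_3$ is a unit, $4\mid b_2$ and $2\mid b_4$. Then $v(j)\geq12$ and the right side is $\equiv-216a_3^2\pmod{32}$, so $\delta\approx2c_6$.

\medskip
\noindent\textsc{The case $\ell\neq3$, $e\in\{3,6\}$.}
The subgroup of order $3$ of $\Phi$ fixes a unique line in $E[3]$. This line is stable under $G$, which acts on it by the character of $\sqrt\delta$ for some $\delta\in K^\times$. Thus $E(K)[3]\neq0$ if and only if $\delta$ is a square. The twist by $\delta$ has a rational point of order $3$, so its inertia group does not contain $-1$, and it has $e=3$. In particular $v(\delta)$ is even if $E$ itself has $e=3$.

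Write this twist as $y^2+a_1xy+a_3y=x^3$, and put $t=a_1^3/a_3$ and $h=-t^2+36t-216$. Up to rescaling the equation of $E$, we have
\[
c_4^3=\delta^6a_3^4\,t(t-24)^3,\qquad c_6=\delta^3a_3^2\,h,\qquad \Delta=\delta^6a_3^4\,(t-27).
\]
Since $j=t(t-24)^3/(t-27)$ is integral, $t$ is integral and $t-27$ is a unit. By \eqref{ezero} we have $3\nmid v(\Delta)$, so $3\nmid v(a_3)$. Hence either $t=0$, or $v(t)$ is positive and prime to $3$. Moreover $\delta\equiv hc_6$ modulo squares. There are three possibilities.
\begin{itemize}
\item $\ell\geq5$, or $\ell=2$ and $v(t)\geq4$. Then $h\equiv-6$ modulo squares. If $\ell=2$, then $v(j)\geq13$ and $h\approx2$.
\item $\ell=2$ and $t=4s$ with $s$ a unit. Then $v(j)=8$. Modulo $8$ we have $\tc_4\equiv s(s-6)\equiv 2s+1$ and $h/8\equiv2s+3\equiv\tc_4+2$. In particular $h\approx2$.
\item $\ell=2$ and $t=2s$ with $s$ a unit. Then $v(j)=4$. Modulo $8$ we have $\tD\equiv2s+5$ and $h/4\equiv2s+1\equiv5\tD$. In particular $h\approx-1$.
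\end{itemize}
Both propositions follow. \qed

\part{Proof of the criteria}

\section{The criteria with an element of order $p$}\label{S:unip}

Suppose that $g\in G$ acts on $E[p]$ with order divisible by $p$. It then acts as a scalar plus a nilpotent $\nu\neq0$. If $\nu P\neq0$, then $\langle gP,P\rangle=\langle\nu P,P\rangle=\zeta^n$ with $n\in\F_p^\times$. Replacing $P$ by $aP+b\nu P$ multiplies $n$ by $a^2$. So the square class $n_g(E)$ of $n$ is well defined. For $\phi$ commuting with $g$ we have $\langle g\phi P,\phi P\rangle=\langle gP,P\rangle^{d(\phi)}$, and so
\begin{equation}\label{unip}
d(\phi)\equiv n_g(E)\,n_g(E')\quad\text{modulo squares.}
\end{equation}

\subsection{Good reduction}
By \cite[Theorem~2]{Cen}, there is a basis of the Tate module $T_pE$ in which $\tau$ acts as $a_\ell/2+\beta_\ell M$, where $M\in M_2(\Z_p)$ has lower left entry $1$. Hence $\tau$ is non-scalar on $E[p]$ if and only if $p\nmid\beta_\ell$. It has a repeated eigenvalue if and only if $p\mid\Delta_\ell$. So line 3 says exactly that the order of $\tau$ on $E[p]$ is divisible by $p$. The image of $G$ is generated by $\tau$, so Lemma~\ref{exist} and \eqref{unip} prove Theorem~\ref{main} when both curves have good reduction.

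\subsection{The case $p=e=3$}
A criterion exists by Lemma~\ref{exist}. By \eqref{ezero}, both $v(\Delta)$ and $v(\Delta')$ are prime to $3$, and Lemma~\ref{cube}(2) gives \eqref{type}.

\subsection{Tate curves}
Let $E$ be a Tate curve with parameter $q_E$, so that $v(q_E)=v(\Delta)$ and $jq_E\equiv1\pmod\ell$. For $Q=q_E^{1/p}$ and $g\in G$, we have $\langle gQ,Q\rangle=g(Q)/Q$.

If $q_E$ is a $p$-th power in $K$, then $E[p]\simeq\mu_p\times\Z/p\Z$. No criterion exists by Lemma~\ref{exist}, and no line is satisfied. Otherwise, by Hensel's lemma, $E$ satisfies line 1 or line 2.
\begin{itemize}
\item In line 1, take $g\in I$ with $g(\ell^{1/p})=\zeta\ell^{1/p}$. Then $g(Q)/Q=\zeta^{v(\Delta)}$, and $I$ acts on $E[p]$ through a group of order $p$.
\item In line 2, take $g=\tau$. Then $g(Q)/Q\equiv\tilde q_E^{\,(\ell-1)/p}\equiv\tj^{\,(1-\ell)/p}\pmod\fm$, and $I$ acts trivially.
\end{itemize}
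In both cases $g$ acts with order $p$, so a criterion exists, and $n_g(E)=n(E)$.

Suppose that $E'$ is the twist of a Tate curve by a character $\psi$ with $\psi^2=1$. An element acting unipotently on $E'[p]$ lies in $\ker\psi$. So $\psi$ is unramified in line 1 and trivial in line 2. The computation above then applies to $E'$, which satisfies the same line as $E$, and \eqref{unip} gives \eqref{type}.

Suppose that $E'$ has potentially good reduction. In line 1 we have $e'=p$, so $p=3$ and $E'$ satisfies line 4; Lemma~\ref{cube}(2) gives \eqref{type}. In line 2 the curve $E'$ has good reduction and satisfies line~3; now \eqref{unip} gives \eqref{type}. This proves Theorem~\ref{main} when $E$ is split multiplicative.

\section{The isogeny $f$}\label{S:f}

Let $E$ have potentially good reduction. We call $E$ \emph{quaternionic} if $e\in\{8,12,24\}$, or if $e\in\{3,4\}$ and $\rho(\tau)$ acts on $\Phi$ by inversion. This depends only on the kernel of $\rho|_I$, that is, on the inertial field. Let $H$ be as in Theorem~\ref{inertial}. Put
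\[
(m,q)=(3,3)\ \text{ if }e\in\{3,12\},\qquad (m,q)=(4,2)\ \text{ if }e\in\{4,8,24\}.
\]
For quaternionic $E$ there is $\sigma\in I$ such that $\rho(\sigma)$ has order $m$ and is conjugate to its inverse in $\rho(H)$.

\begin{proposition}\label{isog}
Let $E$ and $E'$ be quaternionic, with the same inertial field. Then $C$ and $C'$ are supersingular, and there is an isogeny $f:C\to C'$ such that
\[
f\rho(g)=\rho'(g)f\quad\text{for all }g\in H,
\]
and whose degree $N$ has no prime factor other than $\ell$ and $q$.
\end{proposition}

\begin{proof}
Both $C$ and $C'$ have an automorphism of order $m$, so they are isomorphic. Identify them. Since $\rho(H)$ is non-abelian, $C$ is supersingular and $B$ is a quaternion division algebra \cite[III.9.4, V.3.1]{S1}. Its proper subalgebras are commutative, so each of $\rho(H)$ and $\rho'(H)$ spans $B$ over $\Q$.

We claim that $\tr\rho=\tr\rho'$ on $H$. For $g\in I$, the automorphisms $\rho(g)$ and $\rho'(g)$ have the same order, and the order of an automorphism determines its trace. Now let $H=W$, $g\in I$ and $i\in\Z$. If $i$ is odd, $\rho(g\tau^i)$ anticommutes with $\rho(\sigma)-\rho(\sigma)^{-1}\neq0$, so it has trace $0$. In particular $\rho(\tau)^2=-\ell$, and so $\rho(g\tau^{2i})=(-\ell)^i\rho(g)$ for all $i$. The same holds for $\rho'$, and the claim follows.

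The trace form of $B$ is non-degenerate. So a rational linear relation $\sum a_g\rho(g)=0$ holds if and only if $\sum a_g\tr\rho(gh)=0$ for all $h\in H$. Therefore $\rho$ and $\rho'$ satisfy the same relations, and $\rho(g)\mapsto\rho'(g)$ extends to an automorphism of the algebra $B$. By the Skolem--Noether theorem, it is conjugation by some $f\in B^\times$. Scale $f$ so that it lies in $\End(C)$ and is not divisible there by any integer $>1$.

Let $r\neq\ell$ be a prime dividing $N=\deg f$. As $r$ does not divide $f$, the group $\ker f\cap C[r]$ is a line. It is stable under $H$, so the eigenvalue of $\sigma$ on it equals its own inverse. Thus $1$ or $-1$ is a root modulo $r$ of $X^2+X+1$ (if $m=3$) or of $X^2+1$ (if $m=4$). This forces $r=q$.
\end{proof}

Through the reduction maps, $f$ induces $H$-equivariant maps on the torsion and the Tate modules of $E$ and $E'$ away from $\ell$. When $H=W$ these maps are $G$-equivariant, by density. In lines 5--11 we have $p\nmid\ell q$. So $f$ induces an $H$-isomorphism $\phi:E[p]\to E'[p]$, and $d(\phi)=N$ because $\langle fP,fQ\rangle=\langle P,Q\rangle^{N}$. By Lemma~\ref{exist}, every $H$-isomorphism has type $(N/p)$.

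Theorem~\ref{inertial} is thereby reduced to two assertions for each of lines 5--11:
\begin{enumerate}
\item[(A)] a curve with the reduction of that line is quaternionic if and only if the stated condition holds;
\item[(B)] in that case, $N\equiv n(E)n(E')$ modulo $\Q^{\times2}$.
\end{enumerate}
Assertion (A) holds by definition for $e=8,12,24$. From now on we write $k=v(N)$. In lines 7--11 we have $q=\ell$, so $N=\ell^k$ and only the parity of $k$ is at stake.

\section{The degree of $f$ in the tame cases and for $e=12,24$}\label{S:tame}

Frobenius acts on tame inertia by the $\ell$-th power. This gives (A) for lines 5 and 6.

\subsection{The exponent of $\ell$}
In lines 5--8 we have $e_0\in\{3,4\}$ and $\ell\equiv-1\pmod{e_0}$. By \eqref{ezero}, $v(\Delta)$ is prime to $e_0$. Since $C$ has no point of order $\ell$, the inseparable degree of $f$ is $\ell^k$. In the parameter $T=-X/Y$ at the origin, $f$ is therefore given by $cT^{\ell^k}+\cdots$ with $c\neq0$. For $g\in I$, the automorphism $\rho(g)$ is given by $\lambda(g)^{-1}T+\cdots$. Comparing leading terms in $f\rho(g)=\rho'(g)f$, we find $\lambda'=\lambda^{\ell^k}$. By \eqref{tamechar}, $v(u')-\ell^kv(u)\in\Z[1/\ell]$, and hence
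\[
v(\Delta')\equiv(-1)^kv(\Delta)\pmod{e_0}.
\]
This proves (B) for lines 7 and 8, and accounts for the factor $\ell$ in lines 5 and 6.

\subsection{The exponent of $q$}
In lines 5 and 6, let $q^t$ be the exact power of $q$ dividing $N$. The ring $\Z_q[\sigma]\simeq\Z_q[\mu_m]$ is a ramified quadratic extension of $\Z_q$, with uniformiser $\varpi=1-\sigma$. The module $T_qE'$ is free of rank one over it, and $f(T_qE)$ is a submodule of index $q^t$. So $f=\varpi^th$, where $h:T_qE\to T_qE'$ is bijective and commutes with $\sigma$. From $f\tau=\tau f$ and $\tau\varpi=-\sigma^{-1}\varpi\tau$ we get
\begin{equation}\label{shift}
h\tau h^{-1}=(-\sigma^{-1})^t\,\tau .
\end{equation}

Let $q=3$. Then $\sigma$ fixes exactly one line of $E[3]$, and $\tau$ acts on it by a sign, which is $+1$ if and only if $E(K)[3]\neq0$. By \eqref{shift}, the signs for $E$ and $E'$ differ by $(-1)^t$.

Let $q=2$. Then $\sigma$ acts on the three points of order $2$ as a transposition. By \eqref{shift}, the signatures of $\tau$ on these points for $E$ and $E'$ differ by $(-1)^t$. If we choose $\tau$ to fix $\sqrt\ell$, the signature for $E$ is $\tau(\sqrt\Delta)/\sqrt\Delta=(\tD/\ell)$.

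This proves (B) for lines 5 and 6.

\section{The degree of $f$ in the wild case $e=3$}\label{S:w3}

Here $\ell=3$, and $4\mid v(\Delta)$ by \eqref{ezero}. Let $\sigma\in I$ generate $\Phi$. Since $\sigma^2+\sigma+1=0$ on $E[2]$, we can number the roots of the cubic in \eqref{model} so that $\sigma\theta_i=\theta_{i+1}$ for $i\in\Z/3\Z$. So $E$ is quaternionic if and only if the cubic has Galois group $S_3$. This means that $\Delta$ is not a square, that is, $\tD\equiv2\pmod3$. This proves (A).

Assume that this holds. The splitting field $L$ of the cubic contains $\sqrt{-1}$, and $F=K(\theta_0)$ is totally ramified of degree $3$. Choose $\tau$ to fix $\theta_0$; it then exchanges $\theta_1$ and $\theta_2$. The isogeny $f$ has degree $3^k$, so it induces a $G$-isomorphism $E[2]\to E'[2]$. We number the $\theta_i'$ by means of it. Write $x\sim y$ if $x/y\equiv1\pmod\fm$. By \eqref{tamechar}, $\sigma x\sim x$ for all $x\in L^\times$.

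\medskip
\noindent\textsc{Step 1:} \emph{$k$ is even if and only if $\mu=(\theta_1'-\theta_2')/(\theta_1-\theta_2)\in F$ is a square in $F$.}

Take $u^2=\theta_1-\theta_2$ and put $x=u^2X+\theta_0$, $y=u^3Y$. Since $u^2\sim\theta_2-\theta_0\sim\theta_0-\theta_1$, this gives a good equation with reduction $Y^2=X^3-X$. Do the same for $E'$. Let $\Fr$ be the map $(X,Y)\mapsto(X^3,Y^3)$. The purely inseparable isogeny $f$ is $\Fr^k$ followed by an automorphism. That automorphism fixes the points of order $2$, so $f=\pm\Fr^k$.

The element $\iota=\tau(u)/u$ satisfies $\iota^2=-1$, and $\rho(\tau)$ is the map $(X,Y)\mapsto(-X^3,-\iota Y^3)$. So $f\rho(\tau)=\rho'(\tau)f$ says that $\iota'=\iota^{3^k}=(-1)^k\iota$. In other words, $\tau$ multiplies $\sqrt\mu=u'/u$ by $(-1)^k$. The normalised valuation of $\mu$ in $F$ is $3v(\mu)=(v(\Delta')-v(\Delta))/2$, which is even. Hence $F(\sqrt\mu)/F$ is unramified, and its Galois group is generated by $\tau$. This proves Step~1.

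\medskip
Let $\Nm$ be the norm from $F$ to $K$. A unit of $F$ is congruent to its norm modulo $\fm$. As $\mu$ has even valuation, it is a square if and only if the unit part of $\Nm\mu$ is $1$ modulo $3$. So (B) follows from the next step.

\medskip
\noindent\textsc{Step 2:} \emph{the unit part of $\Nm\mu$ is congruent to $\tc_6\tc_6'$ modulo $3$.}

The $K$-linear operator $S=\sqrt{-1}\,(\sigma-\sigma^2)$ on $L$ strictly increases valuations. Put $\theta=\theta_0$ and $\eta=S\theta=\sqrt{-1}\,(\theta_1-\theta_2)\in F$, so that $\mu=\eta'/\eta$. Since $\sum\theta_i=0$, we have $S\eta=3\theta$. Therefore
\[
v(\theta)<v(\eta)<v(\theta)+1 .
\]
In particular, $\theta$ and $\eta$ form a $K$-basis of the elements of trace zero in $F$. Write $\theta'=a\theta+b\eta$ with $a,b\in K$. Applying $S$ gives $\eta'=a\eta+3b\theta$.

If $v(a)\leq v(b)$, then $\theta'\sim a\theta$ and $\eta'\sim a\eta$, so $\mu\sim\theta'/\theta$. If $v(a)>v(b)$, then $\theta'\sim b\eta$ and $\eta'\sim3b\theta$, so $\mu\sim3b^2\theta/\theta'$. Since $\Nm\theta=54c_6$, we obtain $\Nm\mu\sim c_6'/c_6$ or $\Nm\mu\sim27b^6c_6/c_6'$. This proves Step~2.

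\section{The degree of $f$ in the wild case $e=8$}\label{S:w8}

We begin with a computation that also serves for $e=4$. Let $\ell=2$ and $e\in\{4,8\}$. By \eqref{ezero} we have $3\mid v(\Delta)$, and units of $\Q_2$ are cubes. So we may take $D\in K$ in Section~\ref{S:three}.

Inertia then preserves each of the three partitions. Let $\chi_i:I\to\{\pm1\}$ be its action on the two pairs of the $i$-th partition. We have $\chi_0\chi_1\chi_2=1$. Since $\Phi/\{\pm1\}$ acts faithfully on the four roots, the $\chi_i$ generate a group of order $e/2$. If $A_i\neq0$, which is automatic for $i=1,2$, then $\chi_i$ is the character of $\sqrt{A_i}$.

Recall the relation $\approx$ of Section~\ref{S:twist}. Every element of $K^\times$ is equivalent to exactly one of $\pm1,\pm2$. Put $\sqrt{-3}=1+2\omega$, so that $-\sqrt{-3}=1+2\omega^2$. These two units are not squares in $\Kun$. Hence neither is equivalent to an element of $K^\times$.

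\begin{lemma}\label{chars}
Put $w=D/c_4$. If $e=4$, then $w\equiv-1\pmod4$ and $\chi_0=1$. If $e=8$, then $v(j)\in\{3,6,9\}$, and $\chi_0,\chi_1,\chi_2$ are the characters of the square roots of $-1$, $\kappa\sqrt{-3}$, $-\kappa\sqrt{-3}$ respectively.
\end{lemma}

\begin{proof}
We have $v(j)=6-3v(w)$ and $c_6^2=c_4^3-D^3$. There are four cases.

(a) $v(w)>0$. Then $c_6^2=c_4^3(1-w^3)$ gives $c_4\approx1$, so $A_i\approx1-\omega^iw$. These are not all squares, so $v(w)=1$. Thus $v(j)=3$ and $A_i\approx1+2\omega^i$.

(b) $v(w)<0$ or $c_4=0$. In the same way $-D\approx1$ and $A_i\approx1-\omega^{-i}c_4/D$. So $v(w)=-1$, $v(j)=9$ and $A_i\approx1+2\omega^{-i}$.

(c) $w\equiv1\pmod4$. Then $v(j)=6$, and for $i=1,2$ we have $A_i\approx c_4(1-\omega^i)=c_4\,\omega^{2i}(1+2\omega^i)$.

(d) $w\equiv-1\pmod4$. Then for $i=1,2$ we have $A_i\approx c_4(1+\omega^i)\approx-c_4$.

In (a)--(c) the characters are as stated and are all non-trivial, so $e=8$. In (d) we have $\chi_1=\chi_2$, so $e=4$.
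\end{proof}

Now let $e=8$. The isogeny $f$ induces an $I$-isomorphism $\phi:E[3]\to E'[3]$ with $d(\phi)=2^k=(-1)^k$ in $\F_3$. By Lemma~\ref{cube}(1), there is $a\in\Z/3\Z$ such that $\phi$ sends the $i$-th partition to the $(a+(-1)^ki)$-th. Hence $\chi_i=\chi'_{a+(-1)^ki}$. Since $\pm\kappa'\sqrt{-3}\not\approx-1$, taking $i=0$ gives $a=0$. Taking $i=1$ then gives $\kappa'\approx(-1)^k\kappa$. So $\tilde\kappa'\equiv(-1)^k\tilde\kappa\pmod 4$, which is (B) for line 10.

\section{The degree of $f$ in the wild case $e=4$}\label{S:w4}

We keep the notation of Section~\ref{S:w8}, and let $\sigma\in I$ generate $\Phi$. As $\chi_0=1$, it exchanges the two roots within each pair of the $0$-th partition. These pairs have sums $\pm2a$, where $a=\alpha_0\in\Kun$ and $a^2=c_4(1-w)\neq0$.

\subsection{Proof of (A)}
Frobenius preserves the $0$-th partition. It has determinant $-1$ on $E[3]$, so it is an odd permutation of the four lines. If $\tau a=-a$, it is a $4$-cycle with square $\sigma$. Then $\sigma=\pm\tau^2$ on $E[3]$, and $\sigma$ commutes with $\tau$. If $\tau a=a$, it is a transposition. Then $\tau$ has exactly two eigenlines and $\sigma$ exchanges them, so $\sigma$ does not commute with $\tau$.

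Thus $E$ is quaternionic if and only if $A_0$ is a square in $K$. Since $A_0A_1A_2=c_6^2$ and $A_1A_2=c_4^2(1+w+w^2)$, this happens exactly when $w\equiv-1\pmod8$. Finally $w\equiv w^3\equiv3\tD\tc_4\pmod8$, so the condition is $\tc_4\equiv5\tD\pmod 8$.

\subsection{Proof of (B)}
Assume $w\equiv-1\pmod 8$. We use two Hilbert symbols on $\Q_2^\times$:
\[
(-1,x)=1\iff\tilde x\equiv1\bmod4,\qquad (-2,x)=1\iff\tilde x\equiv1,3\bmod8 .
\]
From $a^2=c_4(1-w)$ we see that $c_4$ is $2$ or $10$ modulo squares. In particular $(-1,c_4)=1$.

Let $P$ have order $3$ and put $Q=\sigma P$. By \eqref{euler} we can write $z_P,z_Q=a\pm(\alpha_1+\alpha_2)$. The element $\eta=\alpha_1\alpha_2/c_4=c_6/(ac_4)$ of $K$ is a unit, because $\eta^2=1+w+w^2$. We have
\begin{equation}\label{bsq}
(\alpha_1+\alpha_2)^2=c_4(2+w+2\eta),\qquad 2+w+2\eta\equiv1+2\eta\pmod8 .
\end{equation}
Moving $P$ to the other pair changes the signs of $a$ and $\eta$, so it exchanges the values $3$ and $7$ of $1+2\eta$ modulo $8$. We can therefore choose $P$ so that $(\alpha_1+\alpha_2)^2\in-2K^{\times2}$. Then
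\[
z_P=a+b\sqrt{-2},\qquad z_Q=a-b\sqrt{-2},\qquad a,b\in K .
\]
Since $v(a^2)=v(c_4)+1$ and $v(2b^2)=v(c_4)$, we have $v(a)=v(b)+1$.

The isogeny $f$ induces a $G$-isomorphism $\phi:E[3]\to E'[3]$ with $d(\phi)=\eps=(-1)^k$. Put $P'=\phi P$ and $Q'=\phi Q$. Then $K(z_{P'})=K(z_P)$ is the field $M=K(\sqrt{-2})$, so the formulas above also hold for $P'$ and $Q'$.

The Galois group of $\Kbar/M$ multiplies $P$ and $P'$ by the same signs. So $y_{P'}/y_P$ lies in $M$, and so does the ratio of the slopes of the tangents at $P'$ and $P$. Each of these facts gives one relation.

\medskip
\noindent\textsc{The ordinates.}
By Lemma~\ref{cube}(1) and (3), the norm of $y_{P'}/y_P$ is
\[
\frac{y_{P'}y_{Q'}}{y_Py_Q}=\eps\,\frac{D'b'}{Db}.
\]
Since $(-2,\eps)=\eps$, we get $\eps=(-2,DD')(-2,bb')$. Modulo squares, $D\equiv-c_4\equiv 2(1+2\eta)$ by \eqref{bsq}. Hence $(-2,D)=(-1,\eta)=(-1,ac_6)$, and
\begin{equation}\label{eps}
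\eps=(-1,c_6c_6')\,(-1,aa')\,(-2,bb').
\end{equation}

\noindent\textsc{The slopes.}
As $2P=-P$, the square of the slope at $P$ is $3x_P=9z_P$. So $z_{P'}/z_P$ is a square in $M$. It can therefore be written $c(1+t\sqrt{-2})^2$, with $t\in\Z_2$ and $c\in K^{\times2}\cup-2K^{\times2}$. Expanding, and writing $s$ for the unit $a/(2b)$, we find
\[
\frac{a'}{ca}=1-2t^2-\frac{2t}{s}\equiv1\pmod4,\qquad
\frac{b'}{cb}=1-2t^2+4st\equiv1\text{ or }3\pmod8 .
\]
Hence $(-1,aa')=(-1,c)$ and $(-2,bb')=(-2,c)$. These two symbols are equal, since $(-1,-2)=(-2,-2)=-1$.

\medskip
Now \eqref{eps} becomes $(-1)^k=(-1,c_6c_6')$, which is (B) for line 11. This completes the proof of Theorem~\ref{inertial}. \qed

\section{Proof of Theorem~\ref{main}}

By Section~\ref{S:unip}, we may assume that both curves have potentially good reduction, that $e\in\{3,4,8,12,24\}$, and that $(p,e)\neq(3,3)$. The two curves have the same inertial field. By (A), the curve $E$ satisfies a line of the table if and only if it is quaternionic. If it is, Theorem~\ref{inertial} gives the result.

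If it is not, then $e\in\{3,4\}$ and the image of $G$ commutes with a generator $\sigma$ of $\Phi$. On $E[p]$ this generator is semisimple, and it is non-scalar because it has determinant $1$ and order greater than $2$. So the image lies in $\F_p[\sigma]^\times$, an abelian group of order prime to $p$. By Lemma~\ref{exist}, no criterion exists. \qed

\section{Comparison with the original statements}\label{S:compare}

We check that our results contain every criterion listed in the main theorem of \cite{FK} and in its correction. Some of those are worded through lists of the triples $(v(c_4),v(c_6),v(\Delta))$ that occur for a given $e$ and conductor. These lists come from the tables of \cite{Kraus,Pap}, and we need them only for this translation. In the items below, numbers of theorems, lemmas and tables refer to \cite{FK} unless stated otherwise.

\begin{itemize}
\item \emph{Theorems 1, 3, 4, 5, 6, 13 and 14} are read directly from lines 1, 4, 5, 6, 9 and 11. For non-split multiplicative reduction, note that an unramified twist does not change $v(\Delta)$. Line 6 also covers $p=3$, which Theorem 5 leaves out.

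\item \emph{Lemmas 1--5} are our Proposition~\ref{twist}. For $\ell=2$, the twisting element listed in \cite{FK} is the one among $-1,\pm2$ that is equivalent to ours under $\approx$.

\item \emph{Theorem 2} is our Proposition~\ref{three}. Only the triple $(4,6,8)$ needs a comment. There $\tc_6\equiv3\pmod4$ and $\tc_4^{\,3}-\tc_6^{\,2}=108\tD$. So our condition becomes $\tc_4^{\,3}\equiv\tc_6^{\,2}-4\tc_6\pmod{32}$. Its solutions are $(\tc_4\bmod32,\ \tc_6\bmod16)=(5,3)$, $(13,7)$, $(21,11)$, $(29,15)$, as listed in \cite{FK}.

\item \emph{Theorems 12 and 16} follow from line 3, whose condition implies $(\ell/p)=1$. Both $E[p]$ and $n(E)$ depend only on the reduced curve over $\F_\ell$, which gives the first. For the second, if $\tau P=(a_\ell/2)P+\beta_\ell Q$ and $\langle P,Q\rangle=\zeta^c$, then $n(E)=-c\beta_\ell$.

\item \emph{Theorems 7, 8, 10 and 11} follow from lines 7, 8 and 10 of our Theorem~\ref{inertial}. The two curves have the same conductor, since $f$ identifies their rational Tate modules as $I$-modules. In Table 4, the two cases for each conductor are those with $v(\Delta)\equiv1$ and $v(\Delta)\equiv3\pmod4$.

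\item \emph{Theorem 9} follows from line 10. For conductor $2^5$, case (a) of Table 3 has $\tilde\kappa\equiv3$ and case (b) has $\tilde\kappa\equiv1\pmod4$. For conductor $2^8$ we have $\kappa=c_4$, as shown below.

\item \emph{Theorems 1.1--1.3 of} \cite{FKS} are lines 2 and 3. The isomorphism $E[p]\simeq E'[p]$ asserted in the first two holds because both modules are unramified, with $\tau$ of order $p$.
\end{itemize}

It remains to recover the assertions of \cite[Theorem~9]{FK} about conductors. Let $e=8$. Two surjections from $I$ to the quaternion group with the same three quadratic characters agree, after an automorphism of that group, up to a character with values $\pm1$. Case (c) in the proof of Lemma~\ref{chars} applies to $y^2=x^3-x$ and $y^2=x^3-2x$, which have conductors $2^5$ and $2^8$, with $\kappa=48$ and $96$. So the inertia representation of $E$ is a quadratic twist of that of the first curve if $v(\kappa)$ is even, and of the second if $v(\kappa)$ is odd.

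For $\delta\in\Kun$, the character of $\sqrt\delta$ has conductor exponent $b\leq2$ if $v(\delta)$ is even, and $b=3$ otherwise. Twisting by it changes the exponent $a\neq2b$ of an irreducible two-dimensional representation of $I$ into $\max(a,2b)$. Hence the conductor is $2^8$ exactly when $v(\kappa)$ is odd, and then $\kappa=c_4$. Otherwise it is $2^5$ or $2^6$, and twisting by $2$ turns $2^6$ into $2^5$.

\end{document}
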